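\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\def\Se{\mathcal{S}}
\def\T{\mathcal{T}}
\def\bT{\overline{\mathcal{T}}}
\def\eP{\mathcal{P}^{\mathrm{ev}}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\gr{\operatorname{gr}}
\def\Ann{\operatorname{Ann}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Centers of cyclotomic Sergeev superalgebras]{Centers of cyclotomic Sergeev superalgebras of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the even center of every cyclotomic Sergeev superalgebra as a module over an arbitrary commutative ground ring. At even level it can be strictly larger than the algebra of symmetric polynomials in the squares of the polynomial generators. We say exactly when this happens and give the dimension of the even center over every field.
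\end{abstract}

\maketitle

\section{Introduction}

This paper completes Ruff's description \cite{R} of the even centers of the cyclotomic Sergeev superalgebras $\Se^f_d$. Brundan and Kleshchev \cite{BK} defined these as quotients of Nazarov's affine Sergeev superalgebra \cite{N} by a relation $f(x_1)=0$. Here $f$ is a monic even or odd polynomial over a commutative ring $R$, and its degree $l$ is called the level. The symmetric polynomials in $x_1^2,\dots,x_d^2$ form a subalgebra $\Lambda^f_d$ of the even center $Z(\Se^f_d)$, and the problem is to find what else is central.

For degenerate cyclotomic Hecke algebras the symmetric polynomials exhaust the center, by a theorem of Brundan \cite{B}. Hu, Mathas, Shi and Webster \cite{HMSW} recently proved the same for cyclotomic Hecke algebras over a field, with $q\neq1$. Ruff adapted Brundan's method to obtain $Z(\Se^f_d)=\Lambda^f_d$ for odd $l$, and left the even case undecided. Li and Shi \cite{LS} showed that $\Se^f_d$ is symmetric for odd $l$ and supersymmetric for even $l$. From this they recovered the rank of the center at odd level and obtained an upper bound at even level, where they record the determination of the dimension as an open problem.

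We solve that problem, and remove all hypotheses on $R$. Let $p_r(n)$ be the number of $r$-multipartitions of $n$, taken to be $0$ unless $n$ is a nonnegative integer. As in \cite{R}, let $\eP_d(l)$ be the set of partitions $\nu$ whose nonzero parts $\nu_i$ are even and satisfy $\sum_i(\lfloor\nu_i/l\rfloor+1)\le d$. Put
$$N=|\eP_d(l)|,\qquad D_0=\tfrac12\big(p_{2l}(d)+p_l(d/2)\big).$$
If $l=2m$ is even, then $N=p_m(d)$. In this case write $f(x)=g(x^2)$, put $\Delta_0=1$, and for $n\geq1$ put
$$\Delta_n=\prod_{j=1}^n g\big(j(j-1)\big),\qquad D_n=\sum_{j\geq0}p_m\big(d-j(2n+2j-1)\big).$$

\begin{Theorem}\label{main}
Let $R$ be any commutative ring. Then $\Lambda^f_d$ is free of rank $N$, with basis the monomial symmetric polynomials in $x_1,\dots,x_d$ indexed by $\eP_d(l)$. There is an $R$-module decomposition $Z(\Se^f_d)=\Lambda^f_d\oplus Z'$, where
$$Z'\cong\begin{cases}\Ann_R(2)^{\oplus(D_0-N)}&\text{if $l$ is odd,}\\[3pt]
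\bigoplus_{n\geq0}\Ann_R(2\Delta_n)^{\oplus(D_n-D_{n+1})}&\text{if $l$ is even.}\end{cases}$$
\end{Theorem}

\begin{Corollary}\label{cor}
\begin{enumerate}
\item[(i)] Let $(l,d)\neq(1,1)$. For odd $l$, we have $Z(\Se^f_d)=\Lambda^f_d$ if and only if $2$ is not a zero divisor in $R$. For even $l$, equality holds if and only if $2\Delta_{\lfloor(d-1)/2\rfloor}$ is not a zero divisor.
\item[(ii)] Let $l=2m$ and let $R$ be a field of characteristic different from $2$. If $n$ is the least positive integer with $g(n(n-1))=0$, then
$$\dim Z(\Se^f_d)=\sum_{j\geq0}p_m\big(d-j(2n+2j-1)\big).$$
If there is no such $n$, the dimension is $p_m(d)$. Over a field of characteristic $2$ the dimension is $D_0$, at every level.
\item[(iii)] Over a field of characteristic different from $2$, every even central idempotent of $\Se^f_d$ lies in $\Lambda^f_d$.
\end{enumerate}
\end{Corollary}

Thus the expected extension of Ruff's theorem to even level is false, even over $\mathbb{C}$. Example~\ref{example} gives a counterexample that can be checked by hand. The expected classification of blocks nevertheless holds at every level: by (iii), over an algebraically closed field of characteristic different from $2$, two simple supermodules lie in the same block exactly when $\Lambda^f_d$ acts on them by the same character. Part (i) also shows that the theorem of \cite{R} needs a hypothesis on $2$.

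As in \cite{LS}, we pass by duality from the center to a cocenter. We treat all $d$ together, using the juxtaposition product familiar from traces of Heisenberg categories \cite{OR,RS}. At even level, the odd cycles in the supercocenter satisfy relations whose leading terms are the coefficients of a product of two power series. These give an upper bound. To show that the bound is attained, we compare $\Se^f_d$ with the algebra $\Se^{xf}_d$ of odd level and lift the syzygies among the leading terms. The extra central elements are specified by their pairings with explicit elements (Remark~\ref{explicit}). We do not compute their products.

\section{Preliminaries}

\subsection{Notation}

Throughout, $l\geq1$, $m=\lfloor l/2\rfloor$, and
$$f=b_lx^l+b_{l-2}x^{l-2}+b_{l-4}x^{l-4}+\cdots\in R[x],\qquad b_l=1.$$
To work \emph{over $U$} means to take for $R$ the polynomial ring $U=\ZZ[b_{l-2},b_{l-4},\dots]$. Every other case arises from this one by base change.

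For a module $M$, put $\overline M=M/\{y\in M\mid 2y=0\}$. So an identity in $\overline M$ is one that holds in $M$ after multiplication by $2$. If $M$ is filtered, the \emph{symbol} of $y\in F_rM$ is its image in $F_rM/F_{r-1}M$. The number of nonzero parts of a partition $\lambda$ is $h(\lambda)$. A partition is \emph{strict} if these parts are distinct.

\subsection{(Super)algebras}

\begin{Definition}
The superalgebra $\Se_d$ is generated by the symmetric group $\Sigma_d=\langle s_1,\dots,s_{d-1}\rangle$ and commuting elements $x_1,\dots,x_d$, all even, together with odd elements $c_1,\dots,c_d$. The remaining relations are
\begin{gather*}
c_i^2=1,\qquad x_ic_i=-c_ix_i,\qquad \sigma c_i=c_{\sigma(i)}\sigma\quad(\sigma\in\Sigma_d),\\
c_ic_j=-c_jc_i,\qquad x_ic_j=c_jx_i\quad(i\neq j),\\
x_{i+1}s_i=s_ix_i+1+c_ic_{i+1},\qquad s_ix_j=x_js_i\quad(j\neq i,i+1).
\end{gather*}
We put $\Se^f_d=\Se_d/(f(x_1))$ for $d\geq1$, and $\Se_0=\Se^f_0=R$.
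\end{Definition}

Induction gives the identities
\begin{align}
x_{i+1}^n&=s_ix_i^ns_i+\sum_{r=0}^{n-1}x_{i+1}^{n-1-r}(1+c_ic_{i+1})x_i^rs_i,\label{power}\\
x_i&=\sigma x_1\sigma^{-1}+\sum_{j<i}(1+c_jc_i)(j\ i)\qquad\text{whenever }\sigma(1)=i.\label{jm}
\end{align}

A \emph{PBW monomial} is an element $x^\alpha c^\epsilon\sigma=x_1^{\alpha_1}\cdots x_d^{\alpha_d}c_1^{\epsilon_1}\cdots c_d^{\epsilon_d}\sigma$ with $\epsilon_i\in\{0,1\}$ and $\sigma\in\Sigma_d$. Its degree is $\sum\alpha_i$. The PBW monomials form a basis of $\Se_d$, and those with all $\alpha_i<l$ form a basis of $\Se^f_d$ \cite[Theorems 14.2.2 and 15.4.6]{K}. This holds over any $R$, because they span over $U$ and are independent over the algebraic closure of its fraction field. Symmetric polynomials in $x_1^2,\dots,x_d^2$ are central \cite[Section 14.3]{K}.

In either algebra, let $F_r$ be the span of the PBW monomials of degree at most $r$. In the associated graded algebras we have $\sigma x_i=x_{\sigma(i)}\sigma$. By (\ref{power}),
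\begin{equation}\label{drop}
x_i^l\in F_{l-1}\Se^f_d\qquad\text{for all }i.
\end{equation}
There are \emph{juxtaposition} homomorphisms $\Se_a\otimes\Se_n\to\Se_{a+n}$ and $\Se^f_a\otimes\Se_n\to\Se^f_{a+n}$, which add $a$ to the subscripts in the second factor. We write $y\otimes y'$ for the image, and identify $y$ with $y\otimes1$.

\subsection{Cocenters}

For a superalgebra $A$, let $T(A)$ be its quotient by the span of the supercommutators $yy'-(-1)^{|y||y'|}y'y$. Let $T^+(A)$ be its quotient by the span of the commutators $[y,y']=yy'-y'y$. Both constructions commute with base change. Put
$$C_d=\begin{cases}T^+(\Se^f_d)_{\bar0}&\text{if $l$ is odd,}\\ T(\Se^f_d)_{\bar0}&\text{if $l$ is even.}\end{cases}$$
Let $t:\Se^f_d\to R$ take the coefficient of $x_1^{l-1}\cdots x_d^{l-1}$ in the PBW basis. Over domains containing $\frac12$, the following duality is due to Li and Shi \cite{LS}. We include a proof because we need it over $U$.

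\begin{Lemma}\label{dual}
The map $z\mapsto t(z\,\cdot\,)$ is an isomorphism $Z(\Se^f_d)\to\Hom_R(C_d,R)$.
\end{Lemma}

\begin{proof}
Let $y,y'$ be members of the PBW basis. Then $t(yy')=0$ if their degrees sum to less than the top degree $d(l-1)$. For complementary degrees, the values $t(yy')$ can be computed in $\gr\Se^f_d$ and form a signed permutation matrix. Hence the pairing $t(yy')$ is perfect.

We claim that $t(yy')=(-1)^{(l-1)|y|}t(y'y)$ for all homogeneous $y$ and all $y'$. It suffices to check this for the generators $y=s_i,c_i,x_1$. For $s_i$ and $c_i$, only the top degree symbol of $y'$ matters. The claim then follows from two facts. First, the coefficient of $1$ is a trace on $F_0$. Second, in $\gr\Se^f_d$ the element $x_1^{l-1}\cdots x_d^{l-1}$ commutes with $s_i$, and with $c_i$ up to the sign $(-1)^{l-1}$.

Now let $y=x_1$. If $y'=x^\alpha c^\epsilon\sigma$ is a basis monomial with $\sigma(1)=1$, then $y'x_1=(-1)^{\epsilon_1}x_1y'$, and $t(x_1y')=0$ when $\epsilon_1=1$. Comparing symbols shows that a complement to the span of these monomials is spanned by the elements
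$$x_1^a(x^\alpha c^\epsilon\sigma)x_1^{a'},\qquad\sigma(1)\neq1,\quad\alpha_1=\alpha_{\sigma(1)}=0,\quad a,a',\alpha_i<l.$$
The form $t$ vanishes on this complement, which is stable under left and right multiplication by $x_1$ because $f(x_1)=0$. This proves the claim.

Since $t$ vanishes on odd elements, even elements $z$ correspond to linear forms on the even part. For such $z$ the claim gives
$$t\big(z(yy'-(-1)^{(l-1)|y||y'|}y'y)\big)=t([z,y]y').$$
So $t(z\,\cdot\,)$ factors through $C_d$ exactly when $z$ is central.
\end{proof}

\subsection{Polynomials}

Let $Q$ be the tensor product of $\ZZ[u_0,u_1,\dots]$ with the exterior algebra on $\theta_0,\theta_1,\dots$. Let $I$ be the ideal generated by
$$r_n=\sum_{i+j=n}u_i\theta_j\qquad(n\geq0).$$
Let $L$ be the free right $Q$-module on $e_0,e_1,\dots$, and define $\partial:L\to Q$ by $\partial e_n=r_n$. We use the series $u(z)=\sum u_iz^i$, and similarly $\theta(z)$, $e(z)$ and $r(z)=u(z)\theta(z)$. The next proof realizes dual spaces as spaces of polynomials, a technique of Feigin and Stoyanovsky \cite{FS}.

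\begin{Lemma}\label{poly}
\begin{enumerate}
\item[(i)] $Q/I$ has a $\ZZ$-basis consisting of the monomials
$$\theta_{j_1}\cdots\theta_{j_k}u_{i_1}\cdots u_{i_a},\qquad a,k\geq0,\quad j_1<\dots<j_k,\quad k\le i_1\le\dots\le i_a.$$
\item[(ii)] After tensoring with $\QQ$, the kernel of $\partial$ is generated by the elements $\sum_{i+j=n}e_i\theta_j$ and $e_ir_j+e_jr_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Q_{a,k,s}$ be the span of the monomials with $a$ factors $u_i$ and $k$ factors $\theta_j$ whose subscripts sum to $s$. It has finite rank, and $I$ is homogeneous for this grading. Over any field, a linear form $\eta$ on $Q_{a,k,s}$, extended by zero, is determined by the polynomial
$$G_\eta=\eta\big(u(z_1)\cdots u(z_a)\theta(y_1)\cdots\theta(y_k)\big).$$
This is homogeneous of degree $s$, symmetric in the $z_i$ and skew-symmetric in the $y_j$. Over $\QQ$, every such polynomial occurs.

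(i) The form $\eta$ kills $I$ if and only if $G_\eta$ becomes zero on setting $z_1=y_1$. This is equivalent to divisibility by $\prod_{i,j}(z_i-y_j)$. In that case the terms of $G_\eta$ of highest total degree in the $z_i$ are divisible by $(z_1\cdots z_a)^k$. So a nonzero $\eta$ that kills $I$ is nonzero on one of the listed monomials. Hence these monomials span over every field, and therefore over $\ZZ$.

Over $\QQ$, division by $\prod(z_i-y_j)$ shows that our component of $Q/I$ has the same dimension as $Q_{a,k,s-ak}$. This is the number of listed monomials in it, so they are independent.

(ii) The stated elements lie in the kernel, since $\theta(z)^2=0$ and the $r_i$ anticommute. Let $\eta$ be a linear form, on the component of $L\otimes\QQ$ mapping to $Q_{a,k,s}\otimes\QQ$, that kills the submodule they generate. We must show that $\eta$ factors through $\partial$. On the hyperplane $H_{ij}=\{z_i=y_j\}$ define the polynomial function
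$$G_{ij}=(-1)^{j-1}\eta\Big(e(y_j)\prod_{p\neq i}u(z_p)\prod_{q\neq j}\theta(y_q)\Big),$$
with the last product in increasing order of $q$. These functions agree on pairwise intersections. On $H_{ij}\cap H_{i'j}$ this is clear. On $H_{ij}\cap H_{ij'}$ both vanish, since $\eta$ kills all multiples of $e(y)\theta(y)$. On $H_{ij}\cap H_{i'j'}$ with $i\neq i'$ and $j\neq j'$, their difference is $\eta$ applied to a multiple of $e(y_j)r(y_{j'})+e(y_{j'})r(y_j)$, which is zero.

It follows that one polynomial $G$ restricts to all the $G_{ij}$. Indeed, suppose $G$ is correct on some of the hyperplanes, and let $H_{ij}$ be the next one. Any three of the forms $z_p-y_q$ are linearly independent, so the earlier hyperplanes cut out distinct hyperplanes in $H_{ij}$. Hence $G_{ij}-G$ is divisible on $H_{ij}$ by the product of their equations, and we can correct $G$ by a multiple of that product.

The family $(G_{ij})$ is equivariant for $\Sigma_a\times\Sigma_k$, with the sign character on $\Sigma_k$. After averaging and taking the part of degree $s$, we may therefore assume that $G=G_{\eta'}$ for some $\eta'$. Restricting to $H_{11}$ gives $\eta=\eta'\partial$.
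\end{proof}

\section{Cycles}

\subsection{Standard products}

Let $\gamma_n=s_1\cdots s_{n-1}=(1\ 2\ \cdots\ n)$.

\begin{Definition}
Put $w_{n,k}=x_1^k\gamma_n$ and $\phi_n=c_1\gamma_n$ in $\Se_n$. We call $w_{n,k}$ and $x_1^k\phi_n$ the \emph{cycles} of length $n\geq1$ and degree $k\geq0$. Fix a total order on the cycles in which $\phi_1<\phi_2<\cdots$ precede all the others. A \emph{standard product} is a juxtaposition, in weakly increasing order, of cycles of degree less than $l$.
\end{Definition}

There are $p_{2l}(d)$ standard products of total length $d$. Counting them with a sign for parity gives the series $\prod_n(1-q^n)^{-l}(1+q^n)^{-l}$, so exactly $D_0$ of them are even.

\begin{Lemma}\label{reduce}
Let $y\in\Se_d$ be a PBW monomial of degree $r$, and let $n$ be the size of the orbit of $1$ under its permutation. Work modulo $F_{r-1}$ and the supercommutators of $1\otimes\Se_{d-1}$ with $\Se_d$. Then $y\equiv\pm y_1\otimes y'$, where $y_1$ is a cycle of length $n$ and some degree $k$, and $y'\in\Se_{d-n}$ is a PBW monomial of degree $r-k$. The same holds with commutators in place of supercommutators.
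\end{Lemma}

\begin{proof}
We compute in $\gr\Se_d$ and ignore signs. After conjugating by a permutation that fixes $1$, we have $y=a_1\cdots a_n\gamma_n\otimes y'$, where $a_i$ is a monomial in $x_i$ and $c_i$. For $i=2,\dots,n$ in turn, move the factor in position $i$ from the left end to the right end, and then commute it back through $\gamma_n$. This transfers it to position $\gamma_n(i)$. At the end, all these factors are in position $1$.
\end{proof}

\begin{Lemma}\label{span}
The standard products span $T(\Se^f_d)$ and $T^+(\Se^f_d)$.
\end{Lemma}

\begin{proof}
Apply the moves in the last proof to each orbit in turn, and then conjugate by a permutation of the blocks. Up to sign and terms of lower degree, this turns a PBW monomial into an increasing juxtaposition of cycles. If one of the cycles has degree at least $l$, the juxtaposition drops in the filtration by (\ref{drop}). Now use induction on the degree.
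\end{proof}

\subsection{Relations}

Conjugation by $\gamma_n$ multiplies $c_1\cdots c_n$ by $(-1)^{n-1}$, so
\begin{equation}\label{conj}
(c_1\cdots c_n)\,w_{n,k}\,(c_1\cdots c_n)^{-1}=(-1)^{n+k-1}w_{n,k}.
\end{equation}
Let $X=x_1+\dots+x_n$. The defining relations give $[X,s_i]=2c_ic_{i+1}$ for $i<n$. By the Leibniz rule,
\begin{align}
[X,\gamma_n]&=2\sum_{i=1}^{n-1}\phi_i\otimes\phi_{n-i},\label{slide1}\\
[X,x_1^k\phi_n]&=2x_1^{k+1}\phi_n+2\sum_{i=1}^{n-1}w_{i,k}\otimes\phi_{n-i}.\label{slide2}
\end{align}

Juxtaposition makes $\T=\bigoplus_{d\geq0}T(\Se_d)$ a superalgebra. It makes $\T^f=\bigoplus_{d\geq0}T(\Se^f_d)$ a right $\T$-module, generated by $1\in\Se^f_0$. Likewise $\bT$ is a superalgebra and $\bT{}^f$ is a cyclic right $\bT$-module. We filter all of these by the images of the $F_r$. We use the same letter for an element and its class, and products of classes always mean juxtaposition.

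In $T(\Se_n)$, conjugating an even element by $c_1\cdots c_n$ multiplies its class by $(-1)^n$. Hence (\ref{conj}) and (\ref{slide2}) give the following identities in $\bT$:
\begin{equation}\label{rels}
w_{n,k}=0\quad(k\text{ even}),\qquad\quad x_1^{k+1}\phi_n=-\sum_{i=1}^{n-1}w_{i,k}\phi_{n-i}\quad(k\geq0).
\end{equation}

Let $P$ be the tensor product over $R$ of the exterior algebra on symbols $\phi_n$ of degree $0$ and the polynomial algebra on symbols $w_{n,k}$ of degree $k$, where $n\geq1$ and $k=1,3,\dots,2m-1$. Given a strict partition $\lambda$ and an $m$-multipartition $\mu$, let $v_{\lambda,\mu}$ be the standard product with a factor $\phi_n$ for each part $n$ of $\lambda$ and a factor $w_{n,2j-1}$ for each part $n$ of $\mu^{(j)}$. The corresponding monomials form a basis of $P$. The \emph{size} of $(\lambda,\mu)$ is $|\lambda|+|\mu|$.

\begin{Lemma}\label{graded}
The algebra $\gr\bT$ is supercommutative. It is generated by the symbols of the $\phi_n$, which square to zero, and of the $w_{n,k}$ with $k$ odd. The resulting map of $P$-modules $P\to\gr\bT{}^f$ is surjective.
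\end{Lemma}

\begin{proof}
Conjugation by the permutation exchanging two blocks sends $y\otimes y'$ to $(-1)^{|y||y'|}y'\otimes y$ plus terms of lower degree. This gives supercommutativity, and also $2\phi_n^2=0$ in $\T$. The cycles generate by Lemma~\ref{reduce}, and those not listed have symbol zero by (\ref{rels}). Finally, $w_{n,k}$ acts as zero on $\gr\bT{}^f$ for $k\geq l$, by (\ref{drop}).
\end{proof}

We need the following theorem of Shi and Wan \cite{SW}, also stated in \cite[Section 2.2]{LS}. If $l=2m+1$, then $\Se^f_d$ is semisimple over the algebraic closure of the fraction field of $U$, and the number of its simple superalgebra factors is the number of pairs $(\lambda,\mu)$ of size $d$.

\begin{Lemma}\label{oddfree}
If $l$ is odd, the $v_{\lambda,\mu}$ form a basis of $\T^f$ over the fraction field of $U$.
\end{Lemma}

\begin{proof}
They span by Lemma~\ref{graded}. Over the algebraic closure, each simple factor has a nonzero linear form killing supercommutators: the supertrace in type $\mathtt M$, and the odd trace in type $\mathtt Q$. So $\dim T(\Se^f_d)$ is at least the number of pairs of size $d$.
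\end{proof}

\subsection{Characteristic two}

Modulo $2$, the two cocenters coincide.

\begin{Proposition}\label{two}
Over $U/2U$, the standard products form a basis of $T(\Se^f_d)=T^+(\Se^f_d)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{span}, it suffices to show that the dimension over the fraction field of $U/2U$ is at least $p_{2l}(d)$. Let $H$ be the $U$-algebra presented like $\Se^f_d$, except that the $c_i$ commute with each other and with all the $x_j$. This is a cyclotomic wreath Hecke algebra in the sense of Wan and Wang \cite{WW}, who also give the construction of modules used below. The PBW monomials with all $\alpha_i<l$ span $H$, and $H/2H=\Se^f_d/2\Se^f_d$. So the dimension in question is at least the rank of the finitely generated $U$-module $T^+(H)$. By linear independence of characters, this rank is at least the number of simple $H$-modules over the algebraic closure of the fraction field of $U$.

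Over that field, let $H_a$ be the degenerate cyclotomic Hecke algebra of $\Sigma_a$, normalized by $x_{i+1}s_i=s_ix_i+2$ and $f(x_1)=0$. The roots of $f$ are distinct and no two differ by an integer. Hence $H_a$ is semisimple with $p_l(a)$ simple modules \cite[Section 6]{AMR}. Given simple modules $M$ for $H_a$ and $M'$ for $H_{d-a}$, form the induced $\Sigma_d$-module $\bigoplus_\sigma\sigma\otimes M\otimes M'$, where $\sigma$ runs over the shortest representatives for $\Sigma_d/(\Sigma_a\times\Sigma_{d-a})$. On the summand $\sigma$, let $x_{\sigma(i)}$ act as $x_i$ does on $M\otimes M'$. Let $c_{\sigma(i)}$ act there as $1$ if $i\le a$ and as $-1$ otherwise.

If $c_j$ and $c_{j+1}$ agree on the summand $\sigma$, then $s_j\sigma=\sigma s_i$ with $i=\sigma^{-1}(j)$. If they do not, then $s_j\sigma$ is another shortest representative. Also $\sigma^{-1}(1)\in\{1,a+1\}$. The relations of $H$ follow from these three facts.

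The summands are the joint eigenspaces of the $c_i$, and $\Sigma_d$ permutes them transitively. So the module is simple, and it determines $a$, $M$ and $M'$. We obtain $\sum_ap_l(a)p_l(d-a)=p_{2l}(d)$ simple modules.
\end{proof}

\section{Odd cycles}

In this section $l=2m$ is even. Put $\rho_n=f(x_1)\phi_n\in\Se_n$. Its class in $\T^f$ is zero, while in $\bT$ the identities (\ref{rels}) give
\begin{equation}\label{rho}
\rho_n=b_0\phi_n-\sum_{i=1}^{n-1}\sum_{j=1}^mb_{2j}\,w_{i,2j-1}\,\phi_{n-i}.
\end{equation}

\subsection{Annihilators}

\begin{Proposition}\label{ann}
We have $\Delta_n\phi_n=0$ in $\bT{}^f$.
\end{Proposition}

\begin{proof}
Work first over $\ZZ$. By Lemma~\ref{graded}, the odd part of $\bT$ is spanned by products beginning with some $\phi_a$. So for each $j\geq0$ there are $\kappa_j\in\ZZ$ and $y_{a,j}\in\Se_{n-a}$ such that
\begin{equation}\label{kappa}
x_1^{2j}\phi_n=\kappa_j\phi_n+\sum_{a=1}^{n-1}\phi_a\otimes y_{a,j}\qquad\text{in }\bT.
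\end{equation}
We claim that $\kappa_j=(n(n-1))^j$.

Let $V$ be the Clifford algebra on $c_1,\dots,c_n$ over $\QQ$. Let the $c_i$ act on $V$ by left multiplication, let $\Sigma_n$ act by permuting the generators, and let $x_i$ act as
$$-\sum_{p>i}(1-c_ic_p)(i\ p).$$
This makes $V$ an $\Se_n$-module. Indeed, by (\ref{jm}) the formula is the image of $x_i$ under the homomorphism obtained by conjugating $\Se_n\to\Se_n/(x_1)\cong F_0$ by the automorphism $s_i\mapsto s_{n-i}$, $c_i\mapsto c_{n+1-i}$, $x_i\mapsto-x_{n+1-i}$. With $c=c_2+\dots+c_n$, we have $x_1\cdot1=1-n+c_1c$ and
$$x_1^2\cdot1=(1-n-c_1c)(1-n+c_1c)=n(n-1).$$
Since $x_1^2$ commutes with the $c_i$, it acts on all of $V$ as $n(n-1)$.

Let $\Theta_p$ be right multiplication by $c_p$. The odd operator $\Theta=\sum_p\Theta_p$ commutes with $\Se_n$. So $\tau(y)=\tr_V(y\Theta)$ kills commutators and even elements, and therefore defines a map $\overline{T(\Se_n)}\to\QQ$.

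For $0<a<n$, any $y\in\phi_a\otimes\Se_{n-a}$ commutes with both $\Theta'=\sum_{p\le a}\Theta_p$ and $\Theta''=\sum_{p>a}\Theta_p$. These two operators are invertible and anticommute. Hence each of $y\Theta'$ and $y\Theta''$ is conjugate to its negative, and $\tau(y)=0$.

On the other hand, $\phi_n\Theta_p$ sends a Clifford monomial to a multiple of itself only when the monomial is $c_1\cdots c_{p-1}$ or $c_p\cdots c_n$, and it fixes both of these. Thus $\tau(\phi_n)=2n\neq0$. Applying $\tau$ to (\ref{kappa}) proves the claim.

Now pass to $R$, multiply (\ref{kappa}) by $b_{2j}$ and sum over $j$. Since $\rho_n$ vanishes in $\bT{}^f$, we get $g(n(n-1))\phi_n\in\sum_{a<n}\phi_a\bT$ there. By induction on $n$, this sum is killed by $\Delta_{n-1}$.
\end{proof}

For a nonempty strict partition $\lambda$ with smallest part $n$, put $\Delta_\lambda=\Delta_n$. Put $\Delta_\emptyset=0$. By our choice of order on the cycles, Proposition~\ref{ann} gives
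\begin{equation}\label{kill}
\Delta_\lambda v_{\lambda,\mu}=0\qquad\text{in }\bT{}^f.
\end{equation}

\subsection{Admissible products}

\begin{Definition}
The pair $(\lambda,\mu)$, or the product $v_{\lambda,\mu}$, is \emph{admissible} if every nonzero part of $\mu^{(m)}$ is greater than $h(\lambda)$. Write $\mathcal A_d$ for the set of admissible pairs of size $d$.
\end{Definition}

\begin{Lemma}\label{count}
Let $k\geq0$ and $n\geq1$. The number of $(\lambda,\mu)\in\mathcal A_d$ such that $\lambda$ has $k$ parts, all at least $n$, is $p_m\big(d-kn-\binom k2\big)$.
\end{Lemma}

\begin{proof}
Subtract $(n+k-1,\dots,n+1,n)$ from $\lambda$ and transpose the result. This gives an arbitrary partition with parts at most $k$. Adjoining these parts to $\mu^{(m)}$ defines a bijection onto the $m$-multipartitions of $d-kn-\binom k2$.
\end{proof}

\begin{Lemma}\label{admspan}
The admissible products span $\bT{}^f$.
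\end{Lemma}

\begin{proof}
Taking symbols of degree $l-1$ in (\ref{rho}) shows that the kernel of $P\to\gr\bT{}^f$ contains $\sum_{i=1}^{n-1}w_{i,l-1}\phi_{n-i}$ for all $n$. Apply Lemma~\ref{poly}(i) with $u_i=w_{i+1,l-1}$ and $\theta_j=\phi_{j+1}$.
\end{proof}

\subsection{Independence}

Let $K$ be the fraction field of $U'=\ZZ[b_2,b_4,\dots,b_{l-2}]$, so that $K=\QQ$ if $l=2$. Then $K[b_0]$ is a localization of $U$. The idea of the next proof is to treat $b_0$ as one more generator of degree $l-1$.

\begin{Proposition}\label{indep}
Over $R=K[b_0]$, a $K$-basis of $\T^f$ is given by the $b_0^jv_{\emptyset,\mu}$ for all $j\geq0$ and all $\mu$, together with the $v_{\lambda,\mu}$ such that $\lambda\neq\emptyset$ and every nonzero part of $\mu^{(m)}$ is at least $h(\lambda)$.
\end{Proposition}

\begin{proof}
Let $F'_r\Se_d$ be the $K$-span of the elements $b_0^jy$, where $y$ is a PBW monomial and $j(l-1)+\deg y\le r$. In this proof we filter $\T$ and its quotients by the images of the $F'_r$, and give $b_0\in P$ degree $l-1$. Identify $P$ with the polynomial ring over $Q\otimes K$ in the $w_{n,k}$ with $k<l-1$, by setting
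$$u_0=b_0,\qquad u_i=-w_{i,l-1}\quad(i\geq1),\qquad\theta_j=\phi_{j+1}.$$
By (\ref{rho}), the class $\rho_{n+1}$ lies in $F'_{l-1}\T$ and has symbol $r_n$. We will show that $\gr\T^f=P/IP$. The result then follows from Lemma~\ref{poly}(i).

\emph{Step 1: comparison with odd level.} The polynomial $xf$ is the universal one of degree $l+1$, and it gives the same algebra $P$. Since $b_0x_1\in F'_l$, the identity (\ref{power}) gives $x_i^{l+1}\in F'_l\Se^{xf}_d$. So the proof of Lemma~\ref{graded} applies to $F'$, and $P\to\gr\T^{xf}$ is surjective. The $b_0^jv_{\lambda,\mu}$ are linearly independent over $K$ in $\T^{xf}$ by Lemma~\ref{oddfree}. Hence $\gr\T^{xf}=P$.

Let $J_r\subset\T^{xf}$ be the $K$-span of the classes of $f(x_1)y$ for $y\in F'_r\Se_d$ and $d\geq1$. Then $J=\bigcup_rJ_r$ is the kernel of $\T^{xf}\to\T^f$, and $J_r\cdot F'_s\T\subset J_{r+s}$. The even element $f(x_1)$ commutes with $1\otimes\Se_{d-1}$, so we may multiply the congruence of Lemma~\ref{reduce}, taken over $K$, by $f(x_1)$. Moreover $f(x_1)x_1=0$ in $\Se^{xf}_d$, and the class of $f(x_1)\gamma_n$ is zero by (\ref{rels}). Induction on $r$ now gives
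$$J_r=\sum_{n\geq1}\rho_n\cdot F'_r\T\ \subset\ F'_{r+l-1}\T^{xf}.$$
Thus $\gr J=\bigoplus J_r/J_{r-1}$ is generated over $\gr\T$ by the $\rho_n\in J_0$. The $w_{n,k}$ with $k>l$ act on it as zero, because $x_i^{l+1}\in F'_l$. We obtain maps of right $P$-modules
\begin{equation}\label{composite}
L\otimes_QP\longrightarrow\gr J\longrightarrow\gr\T^{xf}=P.
\end{equation}
The first sends $e_n$ to $\rho_{n+1}$ and is surjective. The second raises degrees by $l-1$, and the composite is $\partial\otimes1$.

\emph{Step 2: lifting the syzygies.} We show that the first map in (\ref{composite}) kills both families in Lemma~\ref{poly}(ii). Multiplying (\ref{slide1}) by $f(x_1)$, which commutes with $X$, gives $\sum_{i=1}^{n-1}\rho_i\phi_{n-i}=0$ in $\T$. This deals with the first family. For the second, we must show that the class of $\rho_a\otimes\rho_n+\rho_n\otimes\rho_a$ lies in $J_{l-2}$ for all $a,n\geq1$.

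In the rest of this step, products are taken in $\Se_{a+n}$. Define $\sigma\in\Sigma_{a+n}$ by $\sigma(i)=a+i$ for $i\le n$ and $\sigma(n+i)=i$ for $i\le a$. Put $\xi=\sigma x_1\sigma^{-1}$ and $\phi'_n=\sigma\phi_n\sigma^{-1}=1\otimes\phi_n$. Then
\begin{equation}\label{swap}
\rho_a\otimes\rho_n-\rho_a\sigma\rho_n\sigma^{-1}=f(x_1)\,y,\qquad y=\phi_a\big(f(x_{a+1})-f(\xi)\big)\phi'_n.
\end{equation}
The difference $f(x_{a+1})-f(\xi)$ does not involve $b_0$. By (\ref{jm}), modulo $F'_{l-2}$ it is a $K$-linear combination of PBW monomials of degree $l-1$ whose permutations are transpositions $(j\ \ a+1)$ with $j\le a$. Each such transposition joins the cycles underlying $\phi_a$ and $\phi_n'$. So, modulo $F'_{l-2}$, the element $y$ is a $K$-linear combination of PBW monomials of degree $l-1$ whose permutations are $(a+n)$-cycles. Lemma~\ref{reduce} turns each of these into $\pm x_1^{l-1}\gamma_{a+n}$ or $\pm x_1^{l-1}\phi_{a+n}$. Both are killed by $f(x_1)$ in $\Se^{xf}_{a+n}$, since $l\geq2$. Hence the class of (\ref{swap}) lies in $J_{l-2}$.

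Exchanging $a$ and $n$ replaces $\sigma$ by $\sigma^{-1}$. Therefore, modulo $J_{l-2}$, the class of $\rho_a\otimes\rho_n+\rho_n\otimes\rho_a$ equals that of
$$(\rho_a\sigma)(\rho_n\sigma^{-1})+(\rho_n\sigma^{-1})(\rho_a\sigma).$$
This is the supercommutator of two odd elements, so its class is zero.

\emph{Step 3: conclusion.} As $P$ is free over $Q\otimes\QQ$, Lemma~\ref{poly}(ii) and Step 2 show that the first map in (\ref{composite}) kills the kernel of the composite. So the second map is injective, with image $IP$. Consequently any element of $J_r\setminus J_{r-1}$ has degree exactly $r+l-1$ in $\T^{xf}$, and the symbols of these elements span $IP$. This means that $\gr(\T^{xf}/J)=P/IP$.
\end{proof}

\begin{Theorem}\label{bar}
Over $U$, the admissible products define an isomorphism
$$\bigoplus_{(\lambda,\mu)\in\mathcal A_d}U/(\Delta_\lambda)\longrightarrow\overline{T(\Se^f_d)}.$$
\end{Theorem}

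\begin{proof}
The map is well defined by (\ref{kill}) and surjective by Lemma~\ref{admspan}. Since $\Delta_n$ is monic of degree $n$ in $b_0$, the source is free over $U'$. So it suffices to prove injectivity after localizing to $K[b_0]$, where the target becomes $T(\Se^f_d)$.

By Proposition~\ref{indep}, the $v_{\emptyset,\mu}$ are linearly independent over $K[b_0]$. It follows that the kernel lies in the sum $Y$ of the summands with $\lambda\neq\emptyset$, and that $Y$ maps onto the torsion submodule of the target. The $K$-dimension of such a summand is the smallest part of $\lambda$, so Lemma~\ref{count} gives
$$\dim_KY=\sum_{k,n\geq1}p_m\Big(d-kn-\binom k2\Big).$$

By (\ref{kill}), the torsion submodule contains all the basis elements of size $d$ in Proposition~\ref{indep} with $\lambda\neq\emptyset$. Consider those with $h(\lambda)=k$ in which $\mu^{(m)}$ has exactly $n-1$ parts equal to $k$. Deleting these parts leaves an arbitrary admissible pair of size $d-k(n-1)$ with $h(\lambda)=k$. By Lemma~\ref{count}, there are $p_m(d-kn-\binom k2)$ of them. So the torsion submodule has dimension at least $\dim_KY$, and the kernel is zero.
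\end{proof}

\section{Cocenter of $\Se^f_d$}

\subsection{Symmetric polynomials}

Let $l$ be arbitrary again. For $\nu\in\eP_d(l)$, let $M_\nu\in\Lambda^f_d$ be the monomial symmetric polynomial in $x_1,\dots,x_d$ with exponents $\nu$. Write each nonzero part as $\nu_i=(n_i-1)l+k_i$ with $0\le k_i<l$. Adding copies of $(1,0)$ identifies $\eP_d(l)$ with the set of multisets of pairs $(n,k)$ such that $n\geq1$, $0\le k<l$, each $(n-1)l+k$ is even, and the $n$ sum to $d$.

The next lemma is the triangularity argument of \cite{B} and \cite{R}, arranged so that it applies to every $l$ and $R$.

\begin{Lemma}\label{sym}
There are PBW monomials $y_\nu$, not involving the $c_i$, such that the matrix of coefficients of the $y_{\nu'}$ in the $M_\nu$ is unitriangular. In particular, the $M_\nu$ are part of a basis of $\Se^f_d$.
\end{Lemma}

\begin{proof}
We have $x_1^l\in F_{l-2}$. By (\ref{power}) and induction, the symbol of $x_i^l$ in degree $l-1$ is $\sum_{j<i}\Omega_{ji}\,(j\ i)$, where
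$$\Omega_{ji}=\sum_{r=0}^{l-1}x_i^{l-1-r}(1+c_jc_i)x_j^r.$$
Put $\delta(\nu)=\sum\big((n_i-1)(l-1)+k_i\big)$ and $s(\nu)=\sum n_i$, summing over the nonzero parts. Then $M_\nu\in F_{\delta(\nu)}$. Its symbol is a sum of products, each having one factor
\begin{equation}\label{factor}
x_i^k\,\Omega_{j_1i}(j_1\ i)\cdots\Omega_{j_{n-1}i}(j_{n-1}\ i),\qquad j_1,\dots,j_{n-1}<i,
\end{equation}
for each nonzero part $(n-1)l+k$ of $\nu$. Such a product uses at most $s(\nu)$ indices, with equality only if all its indices $i,j_p$ are distinct.

Let $y_\nu$ be the juxtaposition, over the nonzero parts of $\nu$, of the elements $x_1^{l-1}\cdots x_{n-1}^{l-1}x_n^k\gamma_n$. It has degree $\delta(\nu)$, and exactly $s(\nu)$ indices are moved by its permutation or carry a positive exponent. So $y_{\nu'}$ does not occur in $M_\nu$ if $(\delta(\nu'),s(\nu'))$ is lexicographically greater than $(\delta(\nu),s(\nu))$.

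If these pairs are equal, only products with distinct indices contribute. Then (\ref{factor}) equals $x_i^k\Omega_{j_1i}\Omega_{j_2j_1}\cdots\Omega_{j_{n-1}j_{n-2}}$ times an $n$-cycle with largest entry $i$, and each such $n$-cycle comes from exactly one sequence $(j_p)$. The permutation of the whole product and its degree on each orbit determine $\nu$ and the product itself. So a contribution forces $\nu'=\nu$, and then just one product contributes. No nonempty subproduct of $c_{j_1}c_i,\,c_{j_2}c_{j_1},\dots$ is a scalar. Hence the monomial $x_i^k\prod_px_{j_p}^{l-1}$ arises only by choosing $x_{j_1}^{l-1},x_{j_2}^{l-1},\dots$ from the successive factors $\Omega$, and its coefficient is $1$.
\end{proof}

\subsection{Odd level}

When $2$ is invertible, the freeness of the following module is proved in \cite{LS}.

\begin{Theorem}\label{odd}
If $l$ is odd, then $C_d\cong R^{\oplus N}\oplus(R/2R)^{\oplus(D_0-N)}$.
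\end{Theorem}

\begin{proof}
We may work over $U$. Let $y$ be an even juxtaposition of cycles. We have $2y=0$ in $C_d$ in each of the following cases.
\begin{enumerate}
\item[(i)] Some factor is $\phi_n$. The product of the other factors is odd, so conjugation by this factor negates $y$.
\item[(ii)] Some factor is $x_1^{k+1}\phi_n$. The element $X$ on that block commutes with the other factors, so (\ref{slide2}) reduces this case to (i).
\item[(iii)] All factors are even, and one is $w_{n,k}$ with $n+k$ even. Then the conjugation (\ref{conj}) on that block negates $y$.
\end{enumerate}
The even standard products not covered are those built from the $w_{n,k}$ with $n+k$ odd, and there are $N$ of them. By Lemmas~\ref{dual} and~\ref{sym}, the rank of $C_d$ is at least $N$. By Lemma~\ref{span}, these $N$ products are therefore linearly independent. Multiplying by $2$ shows that they occur in no relation among the $D_0$ even standard products. By Proposition~\ref{two}, all coefficients of such a relation are divisible by $2$. This proves the theorem.
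\end{proof}

\subsection{Even level}

\begin{Theorem}\label{even}
If $l$ is even, then
$$T(\Se^f_d)\cong\bigoplus_{(\lambda,\mu)\in\mathcal A_d}R/(2\Delta_\lambda)\ \oplus\ \bigoplus_yR/2R,$$
where $y$ runs over the standard products of total length $d$ other than the admissible ones. The summand for $(\lambda,\mu)$ is generated by $v_{\lambda,\mu}$ and has the parity of $h(\lambda)$. The summand for $y$ has the parity of $y$.
\end{Theorem}

\begin{proof}
We may work over $U$. By Lemma~\ref{admspan}, we can subtract from each $y$ a combination of admissible products of the same parity to get a class $y'$ with $2y'=0$. The admissible products and the $y'$ span by Lemma~\ref{span}. They form a basis modulo $2$ by Proposition~\ref{two}. Also $2\Delta_\lambda v_{\lambda,\mu}=0$ by (\ref{kill}).

Consider any relation among these generators. All its coefficients are divisible by $2$, so the terms in the $y'$ vanish, and what remains has the form $2\sum a_{\lambda,\mu}v_{\lambda,\mu}=0$. By Theorem~\ref{bar}, each $a_{\lambda,\mu}$ lies in $(\Delta_\lambda)$.
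\end{proof}

\section{Center of $\Se^f_d$}

\begin{proof}[Proof of Theorem~\ref{main}]
Work first over $U$. By Theorems~\ref{odd} and~\ref{even}, we have $C_d=C'\oplus C''$ with $C'$ free of rank $N$ and $C''$ torsion. For odd $l$, $C''\cong(U/2U)^{\oplus(D_0-N)}$. For even $l$ and $n\geq1$, Lemma~\ref{count} with $k=2j$ shows that $D_n$ counts the pairs in $\mathcal A_d$ for which $\lambda$ has an even number of parts, all at least $n$. Since $D_0$ counts all even standard products,
$$C''\cong\bigoplus_{n\geq0}\big(U/(2\Delta_n)\big)^{\oplus(D_n-D_{n+1})}.$$

By Lemma~\ref{dual}, $Z(\Se^f_d)\cong\Hom_U(C',U)$ is free of rank $N$. It contains the span of the $M_\nu$, which by Lemma~\ref{sym} is a direct summand of $\Se^f_d$ of the same rank. So the two coincide. It follows that the $M_\nu$ span $\Lambda^f_d$, and that the forms $t(M_\nu\,\cdot\,)$ vanish on $C''$ and restrict to a basis of $\Hom_U(C',U)$.

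These last statements survive base change to $R$. Hence the isomorphism
$$Z(\Se^f_d)\cong\Hom_U(C',R)\oplus\Hom_U(C'',R)$$
of Lemma~\ref{dual} identifies $\Lambda^f_d$ with the first summand, and the $M_\nu$ with a basis of it. Let $Z'$ correspond to the second summand. It has the stated form because $\Hom_U(U/(a),R)=\Ann_R(a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) We have $D_0\geq p_l(d)\geq N$. The first inequality is strict if $d\geq2$, and the second if $l\geq2$. So the formula for $Z'$ has at least one summand, and each summand contains $\Ann_R(2)$. For even $l$ and $n\geq1$, the summand $\Ann_R(2\Delta_n)$ occurs only if $2n+1\le d$. It does occur then, as $\lambda=(d-n,n)$ shows. Since $\Delta_n$ divides $\Delta_{n+1}$, the criterion follows.

(ii) In characteristic different from $2$, the annihilator of $2\Delta_j$ is $R$ for $j\geq n$ and zero otherwise. In characteristic $2$ it is always $R$. The sums telescope, because $D_j=N$ for large $j$.

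(iii) For odd $l$ we have $Z'=0$, so let $l$ be even. Put $A=\Se^{f+\varepsilon}_d$ over $R[[\varepsilon]]$. An even central idempotent of $A/\varepsilon A=\Se^f_d$ lifts to an even idempotent $e\in A$. By Nakayama's lemma $eA(1-e)=(1-e)Ae=0$, so $e$ is central. By (i) it is a symmetric polynomial in the $x_i^2$, and hence so is its reduction.
\end{proof}

\begin{Remark}\label{explicit}
Suppose $l$ is even and $\frac12\in R$. The proof shows that $z\mapsto\big(t(zv_{\lambda,\mu})\big)$ is an isomorphism from $Z(\Se^f_d)$ onto $\bigoplus\Ann_R(\Delta_\lambda)$, summed over the $(\lambda,\mu)\in\mathcal A_d$ with $h(\lambda)$ even. The subalgebra $\Lambda^f_d$ corresponds to the summands with $\lambda=\emptyset$. Over a field, this singles out a basis of the even center.
\end{Remark}

\begin{Example}\label{example}
Let $f=x^2$ and $d=3$, over a field of characteristic different from $2$. Then $\dim\Lambda^f_3=3$ and $\dim Z(\Se^f_3)=4$. Put
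$$\zeta=(c_1+c_2)c_3\,(1\ 2)+(c_1+c_3)c_2\,(1\ 3)+(c_2+c_3)c_1\,(2\ 3).$$
Both $\zeta$ and $x_1x_2x_3$ commute with $\Sigma_3$ and anticommute with every $c_i$. So the even element $z=x_1x_2x_3\zeta=\zeta x_1x_2x_3$ commutes with $\Sigma_3$ and with the $c_i$. Also $x_1z=zx_1=0$, so $z$ is central. It is nonzero and each of its PBW terms involves the $c_i$. By Lemma~\ref{sym}, it does not lie in $\Lambda^f_3$.
\end{Example}

\begin{thebibliography}{HMSW}

\bibitem[AMR]{AMR} S. Ariki, A. Mathas and H. Rui, \emph{Cyclotomic Nazarov--Wenzl algebras}, Nagoya Math. J. \textbf{182} (2006), 47--134.

\bibitem[B]{B} J. Brundan, \emph{Centers of degenerate cyclotomic Hecke algebras and parabolic category $\mathcal O$}, Represent. Theory \textbf{12} (2008), 236--259.

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Hecke--Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\widehat S_n$}, Represent. Theory \textbf{5} (2001), 317--403.

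\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

\bibitem[HMSW]{HMSW} J. Hu, A. Mathas, L. Shi and B. Webster, \emph{The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties}, arXiv:2610.25101.

\bibitem[K]{K} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[LS]{LS} S. Li and L. Shi, \emph{On the (super)cocenter of cyclotomic Sergeev algebras}, arXiv:2501.18260.

\bibitem[N]{N} M. Nazarov, \emph{Young's symmetrizers for projective representations of the symmetric group}, Adv. Math. \textbf{127} (1997), 190--257.

\bibitem[OR]{OR} C. O. O\u{g}uz and M. Reeks, \emph{Trace of the twisted Heisenberg category}, arXiv:1702.08108.

\bibitem[RS]{RS} M. Reeks and A. Savage, \emph{Frobenius W-algebras and traces of Frobenius Heisenberg categories}, arXiv:2007.02732.

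\bibitem[R]{R} O. Ruff, \emph{Centers of cyclotomic Sergeev superalgebras}, arXiv:0811.3991.

\bibitem[SW]{SW} L. Shi and J. Wan, \emph{On representation theory of cyclotomic Hecke--Clifford algebras}, arXiv:2501.06763.

\bibitem[WW]{WW} J. Wan and W. Wang, \emph{Modular representations and branching rules for wreath Hecke algebras}, Int. Math. Res. Not. (2008).

\end{thebibliography}

\end{document}
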